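\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tg}{\widetilde g}

\begin{document}

\title{Local rigidity of electrovacuum spaces under conditions on the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three conditions on an electrovacuum space of dimension $n\geq4$: the electric potential is a function of the lapse, the Weyl tensor is harmonic, and the radial Weyl curvature is zero. We prove that any two of them imply the third, apart from one explicit superextremal family. A space satisfying all three is either extremal or locally a Reissner--Nordstr\"om or Bertotti--Robinson space with Einstein fiber. In particular, the fourth-order divergence, properness and completeness hypotheses can all be removed from a theorem of Andrade, Leandro and Lousa. We also classify the locally conformally flat electrovacuum spaces without assuming any relation between the potentials, which extends a three-dimensional theorem of Gonz\'alez and Vera to every dimension.
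\end{abstract}

\keywords{Electrovacuum system, harmonic Weyl tensor, radial Weyl curvature, conformally flat.}
\subjclass[2020]{83C22, 83C05, 53C21.}
\maketitle

\section{Introduction and Main Results}

The field outside charged bodies at rest is described by a static metric $g-f^2dt^2$ on $M^n\times\mathbb R$ and an electromagnetic field $d\psi\wedge dt$. For such a pair, the Einstein--Maxwell equations become the following system on $M$.

\begin{definition}
An \emph{electrovacuum space} $(M^n,g,f,\psi)$ is a connected Riemannian manifold with smooth functions $f>0$ (the lapse) and $\psi$ (the electric potential) such that
\begin{equation}\label{sys}
f\Ric=\nabla^2f-\frac2f\,d\psi^2+\frac{2|\nabla\psi|^2}{(n-1)f}\,g,\qquad
\Delta f=\frac{2(n-2)}{n-1}\frac{|\nabla\psi|^2}{f},\qquad
\dv\frac{\nabla\psi}{f}=0.
\end{equation}
We always assume that $\psi$ is not constant. If there is a horizon $\{f=0\}$, then $M$ denotes its complement.
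\end{definition}

We write
$$\Psi=\sqrt{\tfrac{2(n-2)}{n-1}}\,\psi,\qquad \tg=f^{2/(n-2)}g,$$
and we identify solutions that differ by $(f,\psi)\mapsto(cf,\pm c\psi+c')$ with constants $c>0$ and $c'$. The conditions studied in this paper are
$$\text{(I)}\ \ df\wedge d\psi=0,\qquad\text{(II)}\ \ \dv W=0,\qquad\text{(III)}\ \ W(\cdot,\cdot,\cdot,\nabla f)=0,$$
where $W$ is the Weyl tensor of $g$. Condition (I) leads to the classical relation
\begin{equation}\label{weylrel}
f^2=(\Psi-\beta)^2+\sigma,\qquad \beta,\sigma\in\mathbb R,
\end{equation}
see \cite{ALL} or Section \ref{back}. The space is then called subextremal, extremal or superextremal according as $\sigma<0$, $\sigma=0$ or $\sigma>0$. In the extremal case $\tg$ is Ricci-flat and $1/f$ is $\tg$-harmonic. If moreover $\tg$ is flat, the space is in the \emph{Majumdar--Papapetrou} class.

Two further families are built on an Einstein manifold $(\Sigma^{n-1},g_\Sigma)$ with $\Ric_\Sigma=(n-2)k\,g_\Sigma$. The \emph{Reissner--Nordstr\"om} spaces are
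\begin{equation}\label{RN}
g=\frac{dr^2}{f^2}+r^2g_\Sigma,\qquad f^2=k-\frac{2\mathfrak m}{r^{n-2}}+\frac{q^2}{r^{2(n-2)}},\qquad \Psi=\frac{q}{r^{n-2}},\qquad q\neq0,\tag{RN}
\end{equation}
and the \emph{Bertotti--Robinson} spaces are
\begin{equation}\label{BR}
g=ds^2+g_\Sigma,\qquad f''(s)=(n-2)^2kf,\qquad \Psi'(s)=(n-2)\sqrt k\,f,\qquad k>0.\tag{BR}
\end{equation}
Both families satisfy (I), (II) and (III).

Andrade, Leandro and Lousa \cite[Theorem 1.6]{ALL} proved that a complete subextremal space satisfying all three conditions is locally a warped product with $(n-1)$-dimensional Einstein fibers. They also showed that (II) may be weakened to $\dv^4W=0$ when $f$ is proper \cite[Corollary 1.9]{ALL}. These results follow work of Catino \cite{Cat} and Leandro \cite{Lea} on Einstein-type manifolds. For later developments with a cosmological constant, in which (I) is again a hypothesis, see \cite{LL} and \cite[Section 4]{Lou}. For $n=3$, Gonz\'alez and Vera \cite{GV} proved that local conformal flatness implies (I).

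We show that each of the three conditions can be omitted. Our first result is that the relation between the potentials follows from the curvature hypotheses.

\begin{theorem}\label{A}
Let $(M^n,g,f,\psi)$, $n\geq4$, be an electrovacuum space with harmonic Weyl tensor and zero radial Weyl curvature. Then $df\wedge d\psi=0$.
\end{theorem}

Next we omit (II), and one more family appears. Let $g_1,g_2$ be Ricci-flat metrics of dimensions $m_1,m_2\geq2$ with $m_1+m_2=n-1$. For $c>0$, $b=\sqrt{(n-2)(m_1-1)(m_2-1)}$ and $|bx|<\pi/2$, set
\begin{equation}\label{K}
\tg=c\,e^{2(m_2-m_1)x}dx^2+e^{2(m_2-1)x}g_1+e^{-2(m_1-1)x}g_2,\qquad f=\sec bx,\qquad\Psi=\tan bx.\tag{K}
\end{equation}

\begin{theorem}\label{B}
Let $(M^n,g,f,\psi)$, $n\geq4$, be an electrovacuum space with zero radial Weyl curvature which satisfies \eqref{weylrel} with $\sigma\neq0$. Then, around any regular point of $f$, it is of type \eqref{RN}, \eqref{BR} or \eqref{K}. The spaces \eqref{K} are superextremal electrovacuum spaces with zero radial Weyl curvature and $\dv W\neq0$.
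\end{theorem}

Thus \cite[Corollary 1.9]{ALL} holds with no divergence condition, no properness and no completeness. Li and Yu \cite{LY} recently showed that zero radial Weyl curvature alone gives a similar rigidity for gradient Ricci solitons. The family \eqref{K} shows that here the answer depends on the sign of $\sigma$. For $m_1=m_2$ and flat factors, the metric $\tg$ in \eqref{K} was used by Hor\'acio \cite[Proposition 2]{Hor} to separate the two Weyl conditions on multiply warped products.

Finally we omit (III).

\begin{theorem}\label{C}
Let $(M^n,g,f,\psi)$, $n\geq4$, be an electrovacuum space with harmonic Weyl tensor which satisfies \eqref{weylrel} with $\sigma\neq0$. Then, around any regular point of $f$, it is of type \eqref{RN} or \eqref{BR}.
\end{theorem}

The charge is essential here. The uncharged spaces with harmonic curvature, classified by Li \cite{Li} and Kim \cite{Kim}, include the product of a Schwarzschild slice with a line. Together, the three theorems give the following.

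\begin{corollary}\label{D}
Suppose that an electrovacuum space of dimension $n\geq4$ satisfies two of the conditions \textup{(I)}, \textup{(II)}, \textup{(III)} and has no open subset of type \eqref{K}. Then it satisfies all three. It is either extremal, or of type \eqref{RN} or \eqref{BR} around every regular point of $f$.
\end{corollary}

\begin{corollary}\label{E}
A locally conformally flat electrovacuum space of dimension $n\geq4$ is either in the Majumdar--Papapetrou class or, around every regular point of $f$, of type \eqref{RN} or \eqref{BR} with $\Sigma$ of constant curvature. For $n=4$, condition \textup{(III)} alone gives the same conclusion.
\end{corollary}

\begin{remark}
For extremal spaces, (II) and (III) are both equivalent to $\widetilde{\Rm}(\cdot,\cdot,\cdot,\nabla f)=0$. They are not automatic: they fail for a nonflat Ricci-flat metric $\tg$ in dimension four and any nonconstant positive local harmonic function $1/f$. This corrects \cite[Theorem 1.4]{ALL}, whose proof uses the Cotton transformation law \eqref{conf} with an extra factor $(n-2)^2$. For $n\geq5$ we do not classify the extremal spaces further. We also leave open whether (II) alone, or (III) alone when $n\geq5$, implies (I).
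\end{remark}

Section \ref{back} fixes the notation, Section \ref{lem} contains the structural lemmas, and the results above are proved in Section \ref{proofs}.

\section{Background}\label{back}

Throughout the paper,
$$m=n-1,\qquad \ell=n-2\geq2,\qquad a=\frac m\ell=1+\frac1\ell .$$
The scalar curvature of an electrovacuum space is $R=2|\nabla\psi|^2/f^2$. We use the Schouten tensor $A=\Ric-\frac{R}{2m}g$ and the Cotton tensor
$$C_{ijk}=\nabla_iA_{jk}-\nabla_jA_{ik}=-\frac{n-2}{n-3}\nabla^lW_{ijkl}.$$
Thus (II) means $C=0$. For any metric $g$ and any conformal change $\bar g=U^{2/\ell}g$,
\begin{equation}\label{conf}
\overline{\Ric}=\Ric-\frac{\nabla^2U}{U}+a\frac{dU^2}{U^2}-\frac{\Delta U}{\ell U}g,\qquad
\bar C=C-\frac1U\,W(\cdot,\cdot,\cdot,\nabla U).
\end{equation}
Taking $U=f$, we see that \eqref{sys} is equivalent to
\begin{equation}\label{sigma}
\widetilde{\Ric}=a\,\frac{df^2-d\Psi^2}{f^2},\qquad
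\widetilde\Delta\log f=\frac{|d\Psi|_{\tg}^2}{f^2},\qquad
\widetilde{\dv}\,\frac{d\Psi}{f^2}=0.
\end{equation}
In harmonic coordinates this is an analytic elliptic system, so $\tg$, $f$ and $\Psi$ are real analytic (cf.\ \cite{DK}). By the second equation $f$ is not constant, so its regular points are dense.

Assume (I), and write $f^2=\Phi(\Psi)$ near a point where $d\Psi\neq0$. The last two equations of \eqref{sigma} give $\Phi''=2$, so \eqref{weylrel} holds on $M$ by analyticity. Locally $d\Psi/f^2=du$ for a function $u$, and \eqref{sigma} gives
\begin{equation}\label{scalar}
\widetilde{\Ric}=\varepsilon\,du^2,\qquad\widetilde\Delta u=0,\qquad\varepsilon=-a\sigma.
\end{equation}
At a regular point of $f$ we have $du\neq0$ and $\Psi\neq\beta$.

For a metric $ds^2+g_s$ on $I\times\Sigma^m$, let $\nu=\partial_s$, let $L=\nabla\nu$ be the shape operator of the slices, and let $H=\tr L$. A prime denotes $\partial_s$. We identify symmetric tensors with endomorphisms, and scalars with multiples of the identity. The Riccati and Gauss equations give
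\begin{equation}\label{gauss}
\Rm(\nu,\cdot,\nu,\cdot)=-L'-L^2,\qquad \Ric^{g_s}=\Ric|_{T\Sigma}+L'+HL.
\end{equation}
Moreover, $L$ is a Codazzi tensor on the slices if and only if $\Rm(X,Y,Z,\nu)=0$ for all $X,Y,Z$ tangent to them.

If an electrovacuum metric $g$ has this form and $f,\psi$ depend only on $s$, then \eqref{sys} gives, with $\phi=f'/f$,
\begin{equation}\label{radial}
\Ric(\nu,\nu)=-H\phi,\qquad\Ric|_{T\Sigma}=\phi L+\frac Rm,\qquad\phi'+\phi^2+H\phi=\frac Ra,\qquad R'=-2HR.
\end{equation}

\section{Structural lemmas}\label{lem}

The first three lemmas serve the case in which (I) holds. The reduction to ordinary differential equations along $\nabla f$ follows the approach of \cite{Kim,Li}.

\begin{lemma}\label{warped}
If $g=ds^2+r(s)^2g_\Sigma$ and $f,\psi$ depend only on $s$, then the electrovacuum space is of type \eqref{RN} or \eqref{BR}, and it satisfies \textup{(II)} and \textup{(III)}.
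\end{lemma}

\begin{proof}
By \eqref{gauss} and \eqref{radial}, $\Ric_\Sigma=\ell k\,g_\Sigma$ for a constant $k$, and $r''=\phi r'$. Hence $r'/f$ is constant.

If $r'=0$, we take $r=1$. Then $R=m\ell k$, and \eqref{BR} follows. Otherwise we normalize $r'=f$. The Maxwell equation says that $r^m\Psi'/f$ is constant, so we may take $\Psi=qr^{-\ell}$. The second equation of \eqref{radial} becomes
$$\frac{d}{dr}(r^\ell f^2)=\ell kr^{\ell-1}-\ell q^2r^{-\ell-1},$$
which gives \eqref{RN}.

The product of a line and an Einstein manifold has $C=0$ and $W(\cdot,\cdot,\cdot,\nu)=0$. The metric $g$ is conformal to such a product by a function of $s$, so the last assertion follows from \eqref{conf}.
\end{proof}

\begin{lemma}\label{levels}
Assume \eqref{weylrel} with $\sigma\neq0$, and assume \textup{(II)} or \textup{(III)}. Near a regular point of $f$, each of the metrics $g$ and $\tg$ has the form $ds^2+g_s$, where $f$, $\psi$ and $H$ depend only on $s$, and $L$ is Codazzi on the slices. For the metric $\tg$ and tangent vectors $X,Y$,
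\begin{equation}\label{cot}
\widetilde C(\nu,X,Y)=-\varepsilon u'^2\,\tg\big((L-H/m)X,Y\big).
\end{equation}
\end{lemma}

\begin{proof}
Under (III) we have $0=\nabla^k(W_{ijkl}\nabla^lf)=(\nabla^kW_{ijkl})\nabla^lf$. So $C(\cdot,\cdot,\nabla f)=0$ under either hypothesis, and $\widetilde C(\cdot,\cdot,\nabla f)=0$ by \eqref{conf}. In a $\tg$-orthonormal frame, \eqref{scalar} gives
\begin{equation}\label{cot2}
\widetilde C_{ijk}=\varepsilon\Big(u_ju_{ik}-u_iu_{jk}-\frac1m\big(u_{il}u_l\delta_{jk}-u_{jl}u_l\delta_{ik}\big)\Big).
\end{equation}
Contracting with $u_k$ yields $du\wedge d|du|^2_{\tg}=0$. Hence the level sets are equidistant for $\tg$, and so also for $g$. The Maxwell equation then shows that $H$ depends only on $s$.

Formula \eqref{cot} follows from \eqref{cot2} and $u''=-Hu'$. Also by \eqref{cot2}, $\widetilde C(X,Y,Z)=0$ for tangent $X,Y,Z$. Therefore $W(X,Y,Z,\nu)=0$ under either hypothesis. Since $\nu$ is a Ricci eigenvector for both metrics, $L$ is Codazzi.
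\end{proof}

A Codazzi tensor with three or more constant eigenvalues need not be parallel, so we cannot assume a multiply warped product structure. The next lemma does not need one.

\begin{lemma}\label{tube}
Let $ds^2+g_s$ be a metric, defined near a point of $\{s=0\}$, such that $L$ is Codazzi and $H=H(s)$. Suppose that, for some functions $\eta,\alpha,\gamma_0,\gamma_1$ of $s$, the tensor $S=L-\eta$ satisfies
\begin{equation}\label{hyp}
S'=\alpha S-S^2,\qquad\Ric^{g_s}=-S^2+\gamma_1S+\gamma_0.
\end{equation}
Define $y(s)$ and $t(s)$ by $y'=\eta y$, $t''=\alpha t'$, $y(0)=t'(0)=1$ and $t(0)=0$. Put
$$B=S|_{s=0},\qquad P=\det(1+tB),\qquad N=(yt')^2.$$
Then the following statements hold near the point.
\begin{enumerate}
\item[(i)] The eigenvalues of $B$ are constant, $S=t'B(1+tB)^{-1}$, $\tr S=P'/P$ and $g_s=y^2g_0((1+tB)^2\cdot,\cdot)$.
\item[(ii)] If $B$ has exactly two distinct eigenvalues $c_1,c_2$, then $\Sigma$ is a product of Einstein manifolds $(\Sigma_i,g_i)$ and $g_s=y^2\sum_i(1+c_it)^2g_i$.
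\item[(iii)] If $B$ has at least three distinct eigenvalues, then $N$ is a polynomial in $t$ of degree at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulas in (i) follow by integrating \eqref{hyp} and $g_s'=2g_s(L\cdot,\cdot)$. Since $\tr S$ depends only on $s$, the polynomial $P(t)$ does not depend on the point of $\Sigma$. So the eigenvalues of $B$ are constant.

The tensor $\nabla B$ is totally symmetric, and it vanishes when two arguments lie in the same eigenspace. If there are only two eigenspaces, $B$ is therefore parallel and $g_0$ splits. The factors are Einstein by \eqref{hyp}. This proves (ii).

For (iii), fix a point of $\Sigma$ and a $g_0$-orthonormal eigenbasis of $B$, with eigenvalues $c_1,\dots,c_m$. Let $K_{ij}$ be the sectional curvatures of $g_0$ in this basis, with $K_{ii}=0$. As $E=1+tB$ is Codazzi, the connection $E^{-1}\circ\nabla\circ E$ is torsion-free, and it preserves $g_s$. It is therefore the Levi-Civita connection of $g_s$, and its curvature is that of $g_0$ conjugated by $E$. Hence the corresponding sectional curvatures of $g_s$ are $K_{ij}/\big(y^2(1+c_it)(1+c_jt)\big)$.

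Multiplying the $i$-th diagonal entry of the second equation of \eqref{hyp} by $y^2(1+c_it)$, we obtain
$$\sum_j\frac{K_{ij}}{1+c_jt}=-\frac{Nc_i^2}{1+c_it}+Q_1(t)c_i+Q_0(t),$$
where $Q_0,Q_1$ do not depend on $i$. Take the second divided difference over any three distinct eigenvalues, say $c_1,c_2,c_3$. This removes $Q_0$ and $Q_1$, and it turns $c^2/(1+ct)$ into $\prod_{i=1}^3(1+c_it)^{-1}$. Thus
$$N=(1+c_1t)(1+c_2t)(1+c_3t)\sum_j\frac{d_j}{1+c_jt}$$
for some constants $d_j$, and $N$ is rational. Any given eigenvalue can be included in the triple, so $N$ has no poles. Including the eigenvalue $0$ if it occurs, we also get $N=O(t^2)$ at infinity.
\end{proof}

The remaining lemmas prepare the proof of Theorem \ref{A}. As in \cite{Cat}, we study the Schouten tensor of a conformal metric as a Codazzi tensor.

\begin{lemma}\label{surface}
Assume \textup{(II)} and \textup{(III)}, and suppose that $df\wedge d\psi\neq0$ at some point. Near that point, $\tg=U^{2/\ell}(g_0+g_\Gamma)$ on a product $\Omega^2\times\Gamma^\ell$. Here $(\Omega,g_0)$ has constant curvature $-k$, and $U,f,\Psi$ are functions on $\Omega$ with
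\begin{equation}\label{U}
\Delta_0U=\ell(\ell-1)kU,\qquad h:=a\,\frac{df^2-d\Psi^2}{f^2}=-\frac{\nabla_0^2U}{U}+a\frac{dU^2}{U^2}-\ell k\,g_0.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\nabla$ is the connection of $\tg$. The kernel $\mathcal D$ of $h=\widetilde{\Ric}$ is the tangent distribution of the fibers of $(f,\Psi)$, and $h$ is nondegenerate on $\mathcal H=\mathcal D^\perp$. By \eqref{conf} we have $\widetilde C=0$. With $\mu=-\widetilde R/(2m)$, this reads
\begin{equation}\label{cod}
(\nabla_Xh)(Y,Z)+d\mu(X)\tg(Y,Z)=(\nabla_Yh)(X,Z)+d\mu(Y)\tg(X,Z).
\end{equation}
For $X,Y,Z\in\mathcal D$ the derivatives of $h$ vanish. Since $\ell\geq2$, it follows that $d\mu|_{\mathcal D}=0$.

For $Y\in\mathcal D$ and $X,Z\in\mathcal H$, equation \eqref{cod} gives $(\nabla_Yh)(X,Z)=-h(\nabla_XY,Z)$. In particular the right side is symmetric in $X$ and $Z$. Since $h$ is a pullback by $(f,\Psi)$,
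$$0=(\mathcal L_Yh)(X,Z)=(\nabla_Yh)(X,Z)+h(\nabla_XY,Z)+h(X,\nabla_ZY)=h(\nabla_XY,Z).$$
So $\mathcal H$ is integrable with totally geodesic leaves. Locally $M=\Omega\times\Gamma$, and $\tg|_{\mathcal H}$, $h$ and $\mu$ are all defined on $\Omega$.

For $X\in\mathcal H$ and $Y,Z\in\mathcal D$, equation \eqref{cod} gives $h(X,\nabla_YZ)=-d\mu(X)\tg(Y,Z)$. Hence the fibers are umbilical with mean curvature vector $-\xi$, where $\xi\in\mathcal H$ is defined by $h(\xi,\cdot)=d\mu$. As $\xi$ is a vector field on $\Omega$, the metric $\tg$ is a warped product over $\Omega$. We write it as $U^{2/\ell}(g_0+g_\Gamma)$.

By \eqref{conf} and $h|_{\mathcal D}=0$, we have $\Ric_\Gamma=\frac{\Delta_0U}{\ell U}g_\Gamma$. The coefficient must be constant, and we call it $(\ell-1)k$. Let $K_0$ be the curvature of $g_0$. On an orthonormal basis of $T\Omega$, the Weyl tensor of $g_0+g_\Gamma$ has $W_{1212}=\frac{n-3}{n-1}(K_0+k)$. Since $\nabla f$ is a nonzero vector tangent to $\Omega$, (III) gives $K_0=-k$. Now \eqref{U} follows from \eqref{conf}.
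\end{proof}

In the setting of Lemma \ref{surface}, choose a complex coordinate with $g_0=2G|dz|^2$, so that $(\log G)_{z\bar z}=kG$. Put
$$w=\frac{U_z}U,\qquad\tau=h(\partial_z,\partial_z),\qquad\varrho=h(\partial_z,\partial_{\bar z}),\qquad\varkappa=-\tfrac12\ell(\ell+1)kG.$$
Then \eqref{U} becomes
\begin{equation}\label{comp}
w_{\bar z}=\tfrac12\ell(\ell-1)kG-|w|^2,\qquad\tau=-w_z+(\log G)_zw+(a-1)w^2,\qquad\varrho=a|w|^2+\varkappa.
\end{equation}
Let $p^\pm=f\pm\Psi$ and $\vartheta=\arg(p^+_z/p^-_z)$. Since $dp^+\wedge dp^-\neq0$, we have
$$\sin\vartheta\neq0,\qquad\tau=a\,p_z^+p_z^-/f^2\neq0,\qquad\varrho=|\tau|\cos\vartheta.$$
We now compute $\vartheta_{z\bar z}$ in two ways. The first computation is modeled on Pohlmeyer's reduction of harmonic maps \cite{Poh}.

\begin{lemma}\label{angle}
The function $\varrho$ does not vanish on any open set. Where $\varrho\neq0$, the function $\Xi=w\bar\tau/\varrho$ satisfies
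\begin{equation}\label{key}
\frac{|\vartheta_z|^2}{\sin^2\vartheta}-\cot\vartheta\,\re(\Xi\vartheta_z)+|w|^2=\frac12(\ell^2+\ell+1)kG.
\end{equation}
Moreover, $k>0$.
\end{lemma}

\begin{proof}
Differentiating the last equation of \eqref{comp} and using the other two, we get
\begin{equation}\label{drho}
G\,(\varrho/G)_{\bar z}=-aw\bar\tau+(a-2)\bar w\varrho.
\end{equation}
If $\varrho=0$ on an open set, then $w=0$ there. Then $\tau=0$ by \eqref{comp}, a contradiction. From now on let $\varrho\neq0$.

By \eqref{sigma}, $f\widetilde\Delta p^\pm=|dp^\pm|^2_{\tg}$, that is,
$$2p^\pm_{z\bar z}+wp^\pm_{\bar z}+\bar wp^\pm_z=2p^\pm_zp^\pm_{\bar z}/f.$$
Also $wp^\pm_{\bar z}/p^\pm_z=\Xi\cos\vartheta\,e^{\mp i\vartheta}$. Dividing by $2p_z^\pm$, and then adding and subtracting, we find
\begin{equation}\label{two}
(\log\tau)_{\bar z}=-\bar w-\Xi\cos^2\vartheta,\qquad
\Big(\log\frac{p_z^+}{p_z^-}\Big)_{\bar z}=\frac{2\Psi_{\bar z}}f+i\,\Xi\sin\vartheta\cos\vartheta.
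\end{equation}
The first of these equations and \eqref{drho} give
\begin{equation}\label{three}
\Big(\log\frac{\varrho}{G\tau}\Big)_{\bar z}=(a-1)\bar w+(\cos^2\vartheta-a)\,\Xi.
\end{equation}
Using the conjugate of \eqref{three}, together with \eqref{comp} and $|\Xi\cos\vartheta|=|w|$, we obtain
\begin{equation}\label{Xi}
\Xi_z=-\frac{|\tau|^2}\varrho-(\cos^2\vartheta-a)|\Xi|^2=-\frac{\varkappa}{\cos^2\vartheta}-|w|^2.
\end{equation}

Apply $\partial_z$ to the second equation of \eqref{two} and take imaginary parts. Since $-2\operatorname{Im}(f_z\Psi_{\bar z})=\operatorname{Im}(p^+_zp^-_{\bar z})=f^2|\tau|\sin\vartheta/a$, this gives
$$\vartheta_{z\bar z}=\frac\varrho a\tan\vartheta+\Xi_z\sin\vartheta\cos\vartheta+\cos2\vartheta\,\re(\Xi\vartheta_z).$$
Next apply $\partial_z$ to \eqref{three} and take real parts. Since $kG+(a-1)\bar w_z=(1-a)(\varkappa+|w|^2)$, this gives
$$-\tan\vartheta\,\vartheta_{z\bar z}-\frac{|\vartheta_z|^2}{\cos^2\vartheta}=(1-a)(\varkappa+|w|^2)+(\cos^2\vartheta-a)\Xi_z-\sin2\vartheta\,\re(\Xi\vartheta_z).$$
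Eliminating $\vartheta_{z\bar z}$ and using \eqref{Xi}, we arrive at
$$-\frac{|\vartheta_z|^2}{\cos^2\vartheta}=\Big(\frac\varrho a+(a-1)\varkappa\Big)\tan^2\vartheta-\tan\vartheta\,\re(\Xi\vartheta_z).$$
This is \eqref{key}, because $\varrho/a+(a-1)\varkappa=|w|^2-\frac12(\ell^2+\ell+1)kG$.

Since $|\Xi\cos\vartheta|=|w|$, the left side of \eqref{key} is at least $\frac34|w|^2$. So $k\leq0$ would force $k=0$ and $w=0$, and hence $\varrho=0$.
\end{proof}

To exclude $k>0$ we shall examine \eqref{key} at the zeros and poles of the complexification of $U$. These need not lie in the domain of $U$, so we reach them by formal expansions.

Let $\mathcal M_1,\mathcal M_2$ be the fields of meromorphic functions on two discs, with coordinates $z$ and $\zeta$. Let $\mathcal R=\mathcal M_1\otimes_{\mathbb C}\mathcal M_2$. This is the integral domain of all finite sums $\sum_i\alpha_i(z)\beta_i(\zeta)$. For a prime ideal $\mathfrak p\subset\mathcal R$, let $\mathbb F$ be the fraction field of $\mathcal R/\mathfrak p$, and define
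$$\mathcal T:\mathcal R\to\mathbb F[[x_1,x_2]],\qquad\mathcal TF=\sum_{i,j\geq0}\big(\partial_z^i\partial_\zeta^jF\bmod\mathfrak p\big)\frac{x_1^ix_2^j}{i!\,j!}.$$
By the Leibniz rule $\mathcal T$ is a ring homomorphism, and it carries $\partial_z,\partial_\zeta$ to $\partial_{x_1},\partial_{x_2}$. The ring $\mathbb F[[x_1,x_2]]$ is factorial, and $\mathcal TF$ is a unit exactly when $F\notin\mathfrak p$.

\begin{lemma}\label{alg}
The map $\mathcal T$ is injective. If $F\neq0$ and $\pi$ is a prime factor of $\mathcal TF$, then $\pi$ divides neither $\partial_{x_1}\pi$ nor $\partial_{x_2}\pi$.
\end{lemma}

\begin{proof}
Write $F=\sum_{i=1}^r\alpha_i(z)\beta_i(\zeta)$ with the $\alpha_i$ linearly independent over $\mathbb C$ and $\beta_1\neq0$. Suppose that $\partial_z^jF\in\mathfrak p$ for all $j<r$. By Cramer's rule, $\mathfrak p$ then contains $\beta_1$ times the Wronskian of the $\alpha_i$. This is impossible, because that product is a unit of $\mathcal R$. Hence $(\mathcal TF)(x_1,0)\neq0$, and $\mathcal T$ is injective.

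It also follows that $\pi(x_1,0)$ vanishes at $x_1=0$ to a finite positive order, so it does not divide its own derivative. The same argument applies to $x_2$.
\end{proof}

Given $\mathfrak p$ and such a prime $\pi$, we regard the fraction field of $\mathcal R$ as a subfield of that of $\mathbb F[[x_1,x_2]]$, and we keep the notation $\partial_z,\partial_\zeta$. Let $\ord$ be the $\pi$-adic order, and let $O(1)$ denote an element of nonnegative order. Derivatives of such elements are again $O(1)$. Therefore, if $\ord F=j$,
\begin{equation}\label{logder}
\frac{F_z}F=j\frac{\pi_z}\pi+O(1),\qquad\frac{F_\zeta}F=j\frac{\pi_\zeta}\pi+O(1),\qquad\text{where }\ord\pi_z=\ord\pi_\zeta=0.
\end{equation}

\section{Proof of the main results}\label{proofs}

\subsection{The relation between the potentials}

We use Rosenlicht's unit theorem \cite{Ros} (see also \cite[\S1]{KKV}): if $X$ and $Y$ are irreducible complex algebraic varieties, every nowhere vanishing regular function on $X\times Y$ is the product of such a function on $X$ and such a function on $Y$. A unit of $\mathcal R$ and its inverse lie in a tensor product of finitely generated subalgebras of $\mathcal M_1$ and $\mathcal M_2$. So every unit of $\mathcal R$ has the form $\alpha(z)\beta(\zeta)$.

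\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $df\wedge d\psi\neq0$ somewhere. By Lemmas \ref{surface} and \ref{angle}, after rescaling and shrinking, we may assume that $k=1$ and $\varrho\neq0$. We may also assume that $\Omega$ is a small disc in the upper half-plane, with $G=-2/(z-\bar z)^2$.

The analytic function $U$ extends holomorphically to $\Omega\times\Omega^*$, where $\Omega^*$ is the conjugate disc and its coordinate $\zeta$ replaces $\bar z$. We form $\mathcal R$ with these two discs. Put $\delta=z-\zeta$, and let $w^*=U_\zeta/U$ and $\tau^*$ be the extensions of $\bar w$ and $\bar\tau$. Then \eqref{comp} becomes
\begin{gather}
w_\zeta+ww^*=-\frac{\ell(\ell-1)}{\delta^2},\qquad\varrho=a\Big(ww^*+\frac{\ell^2}{\delta^2}\Big),\label{epd}\\
\tau=-w_z-\frac{2w}\delta+\frac{w^2}\ell,\qquad\tau^*=-w^*_\zeta+\frac{2w^*}\delta+\frac{(w^*)^2}\ell.\label{taus}
\end{gather}
The function $\Lambda=1-\varrho^2/(\tau\tau^*)$ extends $\sin^2\vartheta$, so it is not identically zero. Multiplying \eqref{key} by $4\cos^2\vartheta$ gives
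\begin{equation}\label{key2}
\frac{\Lambda_z\Lambda_\zeta}{\Lambda^2}-\frac{w\varrho}\tau\frac{\Lambda_z}\Lambda-\frac{w^*\varrho}{\tau^*}\frac{\Lambda_\zeta}\Lambda+4(1-\Lambda)\Big(ww^*+\frac{\ell^2+\ell+1}{\delta^2}\Big)=0.
\end{equation}

\smallskip
\noindent\emph{Step 1: $U\in\mathcal R[1/\delta]$.}
The first equation of \eqref{epd} is the Euler--Poisson--Darboux equation $\delta^2U_{z\zeta}=-\ell(\ell-1)U$, and we apply Laplace's classical cascade. Put $V_0=U$ and $V_{j+1}=\partial_zV_j+2jV_j/\delta$. By induction,
\begin{equation}\label{cascade}
\delta^2\partial_\zeta V_{j+1}=\big(j(j+1)-\ell(\ell-1)\big)V_j.
\end{equation}
So $V_\ell$ depends only on $z$. Then $\partial_z(\delta^{2\ell-2}V_{\ell-1})=\delta^{2\ell-2}V_\ell(z)$ is a polynomial in $\zeta$, and integration in $z$ gives $\delta^{2\ell-2}V_{\ell-1}\in\mathcal R$. The coefficient in \eqref{cascade} is nonzero for $0\leq j<\ell-1$. Hence $V_{\ell-2},\dots,V_0$ lie in $\mathcal R[1/\delta]$.

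In particular, \eqref{epd}--\eqref{key2} are identities in the fraction field of $\mathcal R$. In the next two steps, $\mathfrak p$ and $\pi$ are arbitrary as in Lemma \ref{alg}, and $j=\ord U$.

\smallskip
\noindent\emph{Step 2: if $\ord\delta=0$, then $j\leq0$.}
Suppose that $j>0$. By \eqref{logder}, the terms of order $-2$ in the first equation of \eqref{epd} give $j^2-j=0$, so $j=1$. The leading terms of $\tau$, $\varrho$ and $\tau^*$ are then
$$a\,\pi_z^2/\pi^2,\qquad a\,\pi_z\pi_\zeta/\pi^2,\qquad a\,\pi_\zeta^2/\pi^2.$$
Hence $d=\ord\Lambda$ is a positive integer. Up to terms of order at least $-1$, the left side of \eqref{key2} equals $(d^2-2d+4)\pi_z\pi_\zeta/\pi^2$. This is a contradiction, since $d^2-2d+4>0$.

\smallskip
\noindent\emph{Step 3: if $\ord\delta>0$, then $j=\ell$.}
In this case $\delta\in\mathfrak p$ and $\mathcal T\delta=x_1-x_2$, so we may take $\pi=\delta$. Then $w=j/\delta+O(1)$ and $w^*=-j/\delta+O(1)$. Equation \eqref{epd} gives $j(j-1)=\ell(\ell-1)$, so $j=\ell$ or $j=1-\ell$.

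Suppose that $j=1-\ell$. By \eqref{epd} and \eqref{taus}, the leading term of $\varrho$ is $(\ell+1)(2\ell-1)/(\ell\delta^2)$, and that of both $\tau$ and $\tau^*$ is $(\ell-1)(2\ell-1)/(\ell\delta^2)$. Thus
$$1-\Lambda\equiv\Big(\frac{\ell+1}{\ell-1}\Big)^2\pmod\pi,$$
and $\ord\Lambda=\ord(1-\Lambda)=0$. The first three terms of \eqref{key2} then have order at least $-1$. The last term has order $-2$, because $\ell^2+\ell+1-(\ell-1)^2=3\ell\neq0$. This is a contradiction.

\smallskip
\noindent\emph{Step 4: $\mathcal U=U/\delta^\ell$ is a unit of $\mathcal R$.}
Let $i\geq0$ be minimal such that $F=\delta^i\mathcal U\in\mathcal R$, and suppose that $i>0$. Then $F\notin\delta\mathcal R$. The ring $\mathcal R/\delta\mathcal R=\mathcal M_1\otimes_{\mathbb C(z)}\mathcal M_2$ is a tensor product of fields over a field of characteristic zero, so it has no nonzero nilpotents. Hence some prime ideal $\mathfrak p$ contains $\delta$ but not $F$. With $\pi=\mathcal T\delta$ we get $\ord U=\ell-i$, contradicting Step 3. So $\mathcal U\in\mathcal R$.

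If $\mathcal U$ is not a unit, choose a maximal ideal $\mathfrak p$ containing it and a prime factor $\pi$ of $\mathcal T\mathcal U$. Then $\ord U>\ell\ord\delta$, contradicting Step 2 or Step 3.

\smallskip
By Rosenlicht's theorem, $\mathcal U=\alpha(z)\beta(\zeta)$. Therefore \eqref{epd} gives
$$0=(\log\mathcal U)_{z\zeta}=w_\zeta-\frac\ell{\delta^2}=-\frac\varrho a.$$
This contradicts $\varrho\neq0$.
\end{proof}

\subsection{Zero radial Weyl curvature}

\begin{proof}[Proof of Theorem \ref{B}]
We use Lemma \ref{levels} for the metric $\tg=ds^2+g_s$, with the given point in $\{s=0\}$. Put $\kappa=\varepsilon u'^2/m\neq0$. By (III) and \eqref{scalar}, $\widetilde{\Rm}(\nu,\cdot,\nu,\cdot)=\kappa$ on the slices. So \eqref{gauss} and $u''=-Hu'$ give
\begin{equation}\label{ric}
L'=-L^2-\kappa,\qquad\Ric^{g_s}=-L^2+HL-\kappa,\qquad\kappa'=-2H\kappa.
\end{equation}
Let $\eta$ solve $\eta'=-\eta^2-\kappa$, with $\eta(0)$ not an eigenvalue of $L$ at the given point. Lemma \ref{tube} applies with $\alpha=-2\eta$, and $B$ is invertible. We distinguish cases by the number of distinct eigenvalues of $B$.

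\smallskip
\noindent\emph{One eigenvalue.} By Lemma \ref{tube}(i), $\tg$ is a warped product over an interval, and hence so is $g$. Lemma \ref{warped} gives \eqref{RN} or \eqref{BR}.

\smallskip
\noindent\emph{At least three eigenvalues.} We have $t'=N=y^{-2}$ and $H=(\log y^mP)'$, so $\kappa=\kappa(0)N^m/P^2$. The equation $y''=-\kappa y$ becomes
$$2NN_{tt}-N_t^2=4\kappa(0)\,N^m/P^2.$$
By Lemma \ref{tube}(iii), $N$ is a polynomial of degree at most two, so the left side is constant. Thus $P^2$ is a constant multiple of $N^m$. This is impossible, since $P$ has at least three distinct roots.

\smallskip
\noindent\emph{Two eigenvalues.} Let $\lambda_1\neq\lambda_2$ be the eigenvalues of $L$, with multiplicities $m_1,m_2$. By Lemma \ref{tube}(ii), the eigenvalues $\rho_i=-\lambda_i^2+H\lambda_i-\kappa$ of $\Ric^{g_s}$ satisfy $\rho_i'+2\lambda_i\rho_i=0$. By \eqref{ric}, this reads
$$H\lambda_i^2-(|L|^2+m\kappa)\lambda_i+H\kappa=0,\qquad i=1,2.$$
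Subtracting the two equations gives
$$m\kappa=H(\lambda_1+\lambda_2)-|L|^2=m\lambda_1\lambda_2.$$
Differentiating $\kappa=\lambda_1\lambda_2$ with \eqref{ric}, we get $H=\lambda_1+\lambda_2$. Therefore $\rho_1=\rho_2=0$ and
$$(m_1-1)\lambda_1+(m_2-1)\lambda_2=0.$$
Since $\lambda_1\lambda_2\neq0$ and $m\geq3$, it follows that $m_1,m_2\geq2$ and $\kappa<0$. So $\sigma>0$, and we may normalize $\sigma=1$, $\beta=0$ and $u=\arctan\Psi$.

Write $\lambda_1=(m_2-1)\omega$ and $\lambda_2=-(m_1-1)\omega$. Then $\omega'=-H\omega=-(m_2-m_1)\omega^2$. In the variable $x$ given by $dx=\omega\,ds$, the metric takes the form \eqref{K}. Finally, $-a\,du^2=m\kappa\,ds^2=-ab^2dx^2$. Thus $u=\pm bx$ after a translation of $x$, which gives the potentials in \eqref{K}.

\smallskip
Conversely, the metric \eqref{K} has $H=\lambda_1+\lambda_2$ and $L'=-HL$. Hence $x$ is harmonic, and \eqref{gauss} gives $\widetilde{\Rm}(\nu,\cdot,\nu,\cdot)=\lambda_1\lambda_2$ and $\widetilde{\Ric}=-ab^2dx^2$. Since $L$ is parallel on the slices, (III) follows. Direct substitution shows that $f=\sec bx$ and $\Psi=\tan bx$ satisfy \eqref{sigma}, and \eqref{weylrel} holds with $\sigma=1$. By \eqref{conf} and \eqref{cot}, $C=\widetilde C\neq0$.
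\end{proof}

\subsection{Harmonic Weyl tensor}

\begin{proof}[Proof of Theorem \ref{C}]
This time we use Lemma \ref{levels} for the metric $g=ds^2+g_s$. Put
$$v=\frac R\phi,\qquad\theta=\phi-\frac va=-\frac{\sigma\phi}{(\Psi-\beta)^2}.$$
Neither function vanishes, and \eqref{radial} gives
\begin{equation}\label{odes}
\phi'=-\phi(\theta+H),\qquad v'=v(\theta-H),\qquad\theta'=-\theta\Big(\theta+H+\frac{2v}a\Big).
\end{equation}
Also by \eqref{radial}, $A|_{T\Sigma}=\phi L+\frac R{2m}$ and $A(\nu,\nu)=-H\phi-\frac R{2m}$. The condition $C(\nu,\cdot,\cdot)=0$ gives $(A|_{T\Sigma})'=\big(A(\nu,\nu)-A|_{T\Sigma}\big)L$, that is,
$$L'=-L^2+(\phi-v)L+\frac{vH}m.$$
Set $S=L+v/m$ and $T=\tr S=H+v$. Using \eqref{gauss}, \eqref{odes} and $\frac1a+\frac1m=1$, we obtain
\begin{equation}\label{S}
S'=\Big(\theta+\frac vm\Big)S-S^2,\qquad\Ric^{g_s}=-S^2+(2\theta+T)S-\frac{v\theta}m.
\end{equation}
So Lemma \ref{tube} applies with $\eta=-v/m$ and $\alpha=\theta+v/m$.

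By \eqref{odes}, the logarithmic derivative of $y^2v\theta$ is $-2T=-2P'/P$. Hence $y^2v\theta=c_0/P^2$ for a constant $c_0\neq0$. Next, $N'=2\theta N$, so $PN_t=2Py^2t'\theta$. By \eqref{odes}, the logarithmic derivative of this function with respect to $s$ is $-v/a$. Consequently
\begin{equation}\label{PN}
P\,(PN_t)_t=-\frac{2c_0}a\neq0.
\end{equation}

If $B$ has at least three distinct eigenvalues, then $N$ is a polynomial and $P$ is a nonconstant polynomial. This contradicts \eqref{PN}.

Suppose that $B$ has exactly two distinct eigenvalues $c_1,c_2$, with multiplicities $m_1,m_2$. Put $E_i=1+c_it$, and let $k_i$ be the Einstein constant of $g_i$. By \eqref{S},
$$\frac{k_i}{E_i^2}=-\frac{Nc_i^2}{E_i^2}+y^2t'(2\theta+T)\frac{c_i}{E_i}-\frac{c_0}{mP^2},\qquad i=1,2.$$
Since $P=E_1^{m_1}E_2^{m_2}$ is not constant, this shows that neither $c_i$ is zero. Multiplying by $E_i/c_i$ and subtracting, we find
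$$N=\frac{c_0E_1E_2}{mc_1c_2P^2}+\frac{1}{c_2-c_1}\Big(\frac{k_1E_2}{c_1}-\frac{k_2E_1}{c_2}\Big).$$
So $N$ is a rational function with a pole of order $2m_1-1$ at $t=-1/c_1$. At that point $PN_t$ has a pole of order $m_1$, and $P(PN_t)_t$ has a simple pole. This again contradicts \eqref{PN}, now read as an identity of rational functions.

Hence $B$ is a multiple of the identity, and Lemmas \ref{tube}(i) and \ref{warped} finish the proof.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Corollary \ref{D}]
By Theorem \ref{A}, condition (I) holds in every case, and hence so does \eqref{weylrel}. If $\sigma=0$, then $\tg$ is Ricci-flat by \eqref{scalar}. So \eqref{conf} gives $fC=W(\cdot,\cdot,\cdot,\nabla f)$, and (II) is equivalent to (III).

If $\sigma\neq0$, Theorem \ref{B} or Theorem \ref{C} gives \eqref{RN} or \eqref{BR} around every regular point of $f$. By Lemma \ref{warped}, (II) and (III) hold on this dense set, and so on $M$.
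\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
If $W=0$, then (II) and (III) hold and type \eqref{K} does not occur, so Corollary \ref{D} applies. In the extremal case $\tg$ is Ricci-flat and locally conformally flat, hence flat. In the other cases, the fiber of a locally conformally flat warped product over an interval has constant curvature.

For $n=4$, the identity $W_{ijkp}W^{ijk}{}_q=\frac14|W|^2g_{pq}$ shows that (III) forces $W=0$ at the regular points of $f$, and hence on $M$.
\end{proof}

\end{document}
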